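\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{Theoremintro}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{TheoremThree}{Theorem 3}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Remarks}[Theorem]{Remarks}

\newcommand{\calT}{\mathcal T}
\newcommand{\calC}{\mathcal C}
\newcommand{\calR}{\mathcal R}
\newcommand{\Cay}{\mathit{Cay}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Fp}{\mathbb F_p}

\begin{document}

\title{Short proofs of three theorems on Tarski numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A07, 20F65; Secondary 20F05, 20F50}
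\keywords{Tarski number, paradoxical decomposition, amenability, cost, property (T)}

\begin{abstract}
Ershov, Golan and Sapir bounded the Tarski numbers of $3$-generated groups of cost at least $5/2$ and deduced that $5$ and $6$ are Tarski numbers of groups. We obtain their bounds, for cost at least $2$, directly from the definition of cost. We then verify examples with Tarski numbers $5$ and $6$ by a dimension count in one finite quotient. The only theorem quoted in these proofs is Hall's marriage theorem. We also give short proofs of their results on extensions and on $2$-generated groups with large Tarski numbers.
\end{abstract}
\maketitle

\section{Introduction}

We begin by fixing the terminology.

\begin{Definition}\label{d:pd}
A \emph{paradoxical decomposition} of a group $G$ consists of pairwise disjoint \emph{pieces} $P_1,\ldots,P_m,Q_1,\ldots,Q_n\subseteq G$ and elements $g_1,\ldots,g_m$, $h_1,\ldots,h_n\in G$ such that each of the families $\{P_ig_i\}$ and $\{Q_jh_j\}$ covers $G$.
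\end{Definition}

By Tarski's theorem, the groups with such a decomposition are exactly the non-amenable ones \cite{Wa}. The \emph{Tarski number} $\calT(G)$ is the least possible number of pieces, and we put $\calT(G)=\infty$ if $G$ is amenable. There are two classical lower bounds. The first is due to J\'onsson and Dekker (see \cite{Wa}), and the second to Ceccherini-Silberstein, Grigorchuk and de la Harpe \cite{CSGH}.

\begin{Theorem}\label{t:lower}
Let $G$ be a group.
\begin{itemize}
\item[(i)] If $G$ has no non-Abelian free subgroup, then $\calT(G)\ge5$.
\item[(ii)] If $G$ is torsion, then $\calT(G)\ge6$.
\end{itemize}
\end{Theorem}

Ershov, Golan and Sapir \cite{EGS} (see also \cite{Gi}) proved that both bounds are attained. Our main purpose is to give a simpler proof of this result, which is stated in Theorems~\ref{t:cost} and~\ref{t:explicit} below. We also reprove the other two principal theorems of \cite{EGS}. Each of Theorems~\ref{t:ext}--\ref{t:cost} contains the theorem of \cite{EGS} with the same number. No result of \cite{EGS} is assumed, and the textbook facts that we use are listed in \S~\ref{s:facts}.

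\subsection{Subgroups and quotients}

The first theorem compares the Tarski number of a group with those of its subgroups and quotients.

\begin{Theoremintro}\label{t:ext}
Let $H$ be a subgroup of a non-amenable group $G$.
\begin{itemize}
\item[(a)] If $[G:H]<\infty$, then $\calT(H)-2\le[G:H](\calT(G)-2)$.
\item[(b)] If $H$ is normal and $G/H$ lies in a variety $\mathcal V$ consisting of amenable groups, then $\calT(H)\le f(\calT(G))$, where $f\colon\N\to\N$ depends only on $\mathcal V$.
\item[(c)] If $H$ is normal and amenable, then $\calT(G/H)=\calT(G)$.
\item[(d)] If $G=H\times K$, then $\min\{\calT(H),\calT(K)\}\le2(\calT(G)-1)^2$.
\end{itemize}
\end{Theoremintro}

We read all four parts off one inequality, which condenses the counting arguments of \cite[\S~3]{EGS}. In \cite{EGS}, part (b) also requires the relatively free groups of $\mathcal V$ to be right orderable. Namioka's level set argument \cite{Na} makes this unnecessary. The uniform behavior of F{\o}lner sets in amenable varieties goes back to Keller \cite{Ke}.

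\subsection{Large Tarski numbers}

Ozawa and Sapir \cite{OS} observed that Tarski numbers are unbounded. This remains true for a fixed number of generators.

\begin{Theoremintro}\label{t:unb}
For every $k$ there is an infinite $2$-generated group $H$ with property $(T)$ such that $k<\calT(H)<\infty$.
\end{Theoremintro}

The proof in \cite{EGS} combines the existence of Kazhdan quotients of Golod-Shafarevich groups \cite{Er}, an embedding into a wreath product and Theorem~\ref{t:ext}(b). The last remark of that paper sketches a second proof, closer to ours, which starts from a known Golod-Shafarevich group with property $(T)$ and adjoins a cyclic permutation of its generators. We apply this device directly to Golod's nil algebras \cite{Go} and check property $(T)$ by hand. An average over a cube replaces Theorem~\ref{t:ext}(b).

\subsection{The values $5$ and $6$}

We write $\calC(G)$ for the cost of $G$, which is defined in \S~\ref{s:cost}.

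\begin{Theoremintro}\label{t:cost}
Let $G=\la a,b,c\ra$ and $\calC(G)\ge2$.
\begin{itemize}
\item[(i)] We have $\calT(G)\le6$, with equality if $G$ is torsion.
\item[(ii)] If $a$ has infinite order, then $\calT(G)\le5$, with equality if $G$ has no non-Abelian free subgroup.
\end{itemize}
\end{Theoremintro}

In \cite{EGS} this is proved for $\calC(G)\ge5/2$, using two theorems on invariant random forests. One is due to Lyons \cite[Proposition~4.1]{EM} and rests on a connectivity theorem of Lyons, Peres and Schramm \cite{LPS}. The other is due to Thom \cite[Theorem~3]{Th} and is proved by an infinite equivariant procedure for cutting cycles, followed by a passage to the limit.

We need neither theorem. Hall's condition concerns one finite set at a time, so it is enough to have a connected random subgraph that is unlikely to contain a cycle inside that set. We get one from the usual rule for minimal spanning forests, applied with \emph{finitely many} possible weights and with ties left unbroken. Connectivity then follows by induction on the weight.

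To produce examples, \cite{EGS} uses torsion groups with large first $L^2$-Betti number \cite{Os}, a modification of them, and Gaboriau's inequality between that number and the cost \cite{Gab1}. The next theorem is proved without $L^2$-Betti numbers, cost or measure theory.

\begin{Theoremintro}\label{t:explicit}
Let $r_1,r_2,\ldots$ be elements of the free group $F=F(a,b,c)$, and let $q_1,q_2,\ldots$ be powers of a prime $p$ with $\sum_i1/q_i\le1$. Let
$$G=\la a,b,c\mid r_1^{q_1},r_2^{q_2},\ldots\ra,$$
and let $Q$ be the largest residually finite quotient of $G$.
\begin{itemize}
\item[(i)] If $\{r_i\}=F$, then $\calT(G)=\calT(Q)=6$.
\item[(ii)] If $\{r_i\}=[F,F]$, then $\calT(G)=\calT(Q)=5$.
\end{itemize}
\end{Theoremintro}

For instance, one may take $q_i=2^i$. For $\sum_i1/q_i\le1/2$, the values of $\calT(G)$ were found in \cite[Appendix~B]{EGS}.

\begin{Remarks}
(i) The idea of proving expansion by counting the edges of a random forest in a finite set comes from Lyons, Pichot and Vassout \cite{LPV}, and was applied to Tarski numbers in \cite{EGS,Gi}. The improvement from $5/2$ to $2$ is due only to counting the edges of each generator separately.

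(ii) The estimate for power relators in the proof of Theorem~\ref{t:explicit} is a linear form of Schlage-Puchta's $p$-deficiency argument \cite{SP}. Cycle spaces of finite quotients over $\Fp$ were related to cost by Elek \cite{El}.
\end{Remarks}

\medskip
{\bf Organization.} In \S~\ref{s:prelim} we express Tarski numbers through Hall's condition and prove Theorem~\ref{t:lower}. The next three sections are independent of one another. Theorem~\ref{t:ext} is proved in \S~\ref{s:ext}, Theorem~\ref{t:unb} in \S~\ref{s:unb}, and Theorems~\ref{t:cost} and~\ref{t:explicit} in \S~\ref{s:56}. Appendix~\ref{s:GS} recalls the proof of the Golod-Shafarevich inequality, which is used in \S~\ref{s:unb}.

\section{Preliminaries}\label{s:prelim}

\subsection{Standard facts and conventions}\label{s:facts}

We use \emph{Hall's theorem} in the following form \cite{Ha}: a family of finite sets, possibly an infinite family, has a system of distinct representatives if and only if any $k$ of its members together contain at least $k$ points, for every $k\in\N$.

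In \S~\ref{s:ext} we also use \emph{F{\o}lner's criterion} \cite{Wa}: if $W$ is a finite subset of an amenable group and $\eps>0$, then $|AW|\le(1+\eps)|A|$ for some non-empty finite subset $A$. In \S~\ref{s:unb} we use that property $(T)$ passes from a subgroup of finite index to the whole group, and that infinite groups with property $(T)$ are non-amenable \cite[Chapter~1]{BHV}.

If $S$ is a finite family of generators of $G$, the graph $\Cay(G,S)$ has vertex set $G$ and edge set $G\times S$. The \emph{$s$-edge} $(g,s)$ goes from $g$ to $gs$. Paths may traverse edges in either direction. Cycles are simple, and a loop or two distinct edges with the same pair of endpoints count as a cycle. Thus a forest on a non-empty finite vertex set $V$ has at most $|V|-1$ edges.

\subsection{Doubling pairs}

\begin{Definition}
A pair $(U_1,U_2)$ of finite subsets of $G$ is \emph{doubling} if
\begin{equation}\label{e:hall}
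|A_1U_1\cup A_2U_2|\ge|A_1|+|A_2|\quad\text{for all finite }A_1,A_2\subseteq G.
\end{equation}
\end{Definition}

The following criterion is the one used in \cite{EGS,Gi}.

\begin{Lemma}\label{l:hall}
$\calT(G)$ is the infimum of $|U_1|+|U_2|$ over all doubling pairs.
\end{Lemma}

\begin{proof}
By Hall's theorem, \eqref{e:hall} holds if and only if there is an injection $\varphi\colon G\times\{1,2\}\to G$ with $\varphi(g,i)\in gU_i$. Given $\varphi$, the sets $P_{i,u}=\{gu:\varphi(g,i)=gu\}$, for $i=1,2$ and $u\in U_i$, are disjoint, and $G=\bigcup_uP_{i,u}u^{-1}$ for each $i$. Conversely, given a decomposition as in Definition~\ref{d:pd}, put $U_1=\{g_i^{-1}\}$ and $U_2=\{h_j^{-1}\}$. Choose $\varphi(g,1)=gg_i^{-1}\in P_i$ and $\varphi(g,2)=gh_j^{-1}\in Q_j$ for suitable $i,j$. This map is injective because the pieces are disjoint.
\end{proof}

\begin{Remark}\label{r:basic}
(i) Replacing $U_i$ by $u^{-1}U_i$, where $u\in U_i$, preserves \eqref{e:hall}. So a non-amenable group has a doubling pair with $|U_1|+|U_2|=\calT(G)$ and $1\in U_1\cap U_2$. We call such a pair \emph{optimal}.

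(ii) If $N$ is normal in $G$, then $\calT(G)\le\calT(G/N)$, as one sees by taking preimages of the pieces.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
We may assume that $G$ has an optimal pair $(U_1,U_2)$. If $\la U_1\ra$ were finite, then $A_1=U_2\la U_1\ra$ and $A_2=\{1\}$ would violate \eqref{e:hall}. So $\la U_1\ra$ is infinite, and so is $\la U_2\ra$. Hence $|U_i|\ge2$, and $|U_i|\ge3$ if $G$ is torsion. This proves (ii).

Suppose that $U_1=\{1,u\}$ and $U_2=\{1,v\}$. A finite subgraph of the infinite graph $\Cay(\la u,v\ra,\{u,v\})$ has at least as many vertices as edges: apply \eqref{e:hall} to the sets of tails of its $u$-edges and of its $v$-edges. A cycle, a disjoint translate of it and a shortest path between them would have more edges than vertices. So this Cayley graph is a tree, and $u,v$ generate a free group of rank $2$. This proves (i).
\end{proof}

\section{Tarski numbers of subgroups and quotients}\label{s:ext}

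In this section we prove Theorem~\ref{t:ext}. Let $n=\calT(G)$, fix an optimal pair $(U_1,U_2)$ in $G$, and put $U=U_1\cup U_2$, so that $|U|\le n-1$. Choose a right transversal $T$ of $H$, and define $\pi\colon G\to H$ by $\pi(ht)=h$ for $h\in H$, $t\in T$. A bar denotes the image in the set of right cosets of $H$.

An element $g$ is determined by $\pi(g)$ and $\bar g$, and $\pi(hg)=h\pi(g)$ for $h\in H$. Hence for finite sets $A_i\subseteq H$ and $B_i\subseteq T$ we have
\begin{equation}\label{e:transfer}
\begin{split}
|A_1||B_1|+|A_2||B_2|&\le|A_1B_1U_1\cup A_2B_2U_2|\\
&\le|A_1\pi(B_1U_1)\cup A_2\pi(B_2U_2)|\cdot|\overline{B_1U_1}\cup\overline{B_2U_2}|.
\end{split}
\end{equation}

\begin{Lemma}\label{l:sqrt}
\begin{itemize}
\item[(i)] Let $W$ be a finite subset of a group $L$. If $|AW|\ge\sqrt2\,|A|$ for all finite $A\subseteq L$, then $\calT(L)\le2|W|^2$.
\item[(ii)] If a non-empty finite set $B\subseteq T$ satisfies $|\overline{BU}|\le\sqrt2\,|B|$, then $\calT(H)\le2|\pi(BU)|^2$.
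\end{itemize}
\end{Lemma}

\begin{proof}
In (i), $|(A_1\cup A_2)W^2|\ge2|A_1\cup A_2|$, so $(W^2,W^2)$ is doubling. In (ii), inequality \eqref{e:transfer} with $A_i=A$ and $B_i=B$ shows that (i) applies to $W=\pi(BU)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ext}]
(a) By \eqref{e:transfer} with $B_1=B_2=T$, the pair $(\pi(TU_1),\pi(TU_2))$ is doubling in $H$. Since $1\in U_i$ and $\pi(T)=\{1\}$, we have $|\pi(TU_i)|\le|T|(|U_i|-1)+1$. Add these two bounds.

(b) Let $L$ be the relatively free group of $\mathcal V$ with a basis $X$ of size $n$. Fix a non-empty finite set $Y\subseteq L$ with $|YX|\le\sqrt2\,|Y|$, depending only on $\mathcal V$ and $n$. Take a homomorphism $L\to G/H$ that maps $X$ onto $\overline U$. For $j\ge1$, let $Z_j$ and $Z_j'$ be the sets of elements of $G/H$ with at least $j$ preimages in $Y$ and in $YX$, respectively. Then $Z_j\overline U\subseteq Z_j'$, so
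$$\sum_j|Z_j\overline U|\le|YX|\le\sqrt2\,|Y|=\sqrt2\sum_j|Z_j|.$$
Hence Lemma~\ref{l:sqrt}(ii) applies to the lift $B\subseteq T$ of some non-empty $Z_j$, and $\calT(H)\le2n^2|Y|^2$.

(c) Given finite sets $B_1,B_2\subseteq T$ and $\eps>0$, apply F{\o}lner's criterion in $H$ to $W=\pi(B_1U_1\cup B_2U_2)$. Using the resulting set as $A_1=A_2$ in \eqref{e:transfer}, we get
$$|B_1|+|B_2|\le(1+\eps)|\overline{B_1U_1}\cup\overline{B_2U_2}|.$$
As $\eps$ is arbitrary, $(\overline{U_1},\overline{U_2})$ is doubling in $G/H$, and $\calT(G/H)\le n$. The opposite inequality is Remark~\ref{r:basic}(ii).

(d) Take $T=K$, so that $\pi$ is the projection to $H$. If some $B$ satisfies the hypothesis of Lemma~\ref{l:sqrt}(ii), then $\calT(H)\le2|\pi(U)|^2\le2(n-1)^2$. Otherwise Lemma~\ref{l:sqrt}(i) applies to $\overline U\subseteq G/H\cong K$, and $\calT(K)\le2(n-1)^2$.
\end{proof}

\section{Two-generated groups with large Tarski numbers}\label{s:unb}

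\subsection{A lower bound}

Ozawa's lower bound \cite{OS} comes from the subgroup generated by the translating elements. We use a subgroup of the derived subgroup instead.

\begin{Lemma}\label{l:cube}
If $\calT(H)=k<\infty$, then $[H,H]$ has an infinite subgroup generated by at most $k(k+1)^k$ elements.
\end{Lemma}

\begin{proof}
List all the pieces of a paradoxical decomposition as $P_1,\ldots,P_k$, with translating elements $g_1,\ldots,g_k$. The sets $P_ig_i$ cover every point at least twice. For $x\in\Z^k$ put $w(x)=g_1^{x_1}\cdots g_k^{x_k}$. Let $e_1,\ldots,e_k$ be the standard basis of $\Z^k$, and let $\Omega=\{0,\ldots,k\}^k$. The elements
$$w(x)g_i^{-1}w(x-e_i)^{-1}\qquad(x\in\Omega,\ 1\le i\le k)$$
lie in $[H,H]$. Suppose that they generate a finite group $L$, and put $f_i(x)=|Lw(x)\cap P_i|/|L|$ for $x\in\Z^k$. For $x\in\Omega$ we have $Lw(x)g_i^{-1}=Lw(x-e_i)$, so
$$\sum_if_i(x)\le1,\qquad\sum_if_i(x-e_i)=\sum_i\frac{|Lw(x)\cap P_ig_i|}{|L|}\ge2.$$
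Since $0\le f_i\le1$, the averages of $f_i(x)$ and $f_i(x-e_i)$ over $\Omega$ differ by at most $1/(k+1)$. Thus $2\le1+k/(k+1)$, a contradiction.
\end{proof}

\subsection{A criterion for property $(T)$}

The next lemma is due to Ershov and Jaikin-Zapirain \cite{EJ}, who built on work of Dymara and Januszkiewicz \cite{DJ}. We prove it by the familiar method of squaring a Laplacian (compare \cite{FNW,Oz}).

\begin{Lemma}\label{l:T}
Let $p>(d-1)^2$ be a prime and let $G=\la g_1,\ldots,g_d\ra$, where $g_i^p=1$ and each $\la g_i,g_j\ra$ is finite and nilpotent of class at most $2$. Then $G$ has property $(T)$.
\end{Lemma}

\begin{proof}
Take a unitary representation of $G$ without non-zero invariant vectors. Let $E_i=\frac1p\sum_{t=0}^{p-1}g_i^t$ be the projection onto the $g_i$-fixed vectors, and put $F_i=1-E_i$ and $\eps=p^{-1/2}$. We claim that
\begin{equation}\label{e:angle}
F_iF_j+F_jF_i\ge-\eps(F_i+F_j)\qquad(i\ne j).
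\end{equation}
It suffices to check this in an irreducible representation of $\la g_i,g_j\ra$, where $[g_i,g_j]$ is a scalar $\zeta$ with $\zeta^p=1$. If $\zeta=1$, then $F_i$ and $F_j$ commute and the left side is non-negative. Otherwise, for $0<t<p$, the element $g_j^t$ sends $g_i$-fixed vectors to the eigenspace of $g_i$ with eigenvalue $\zeta^{\pm t}\ne1$. Hence $E_iE_jE_i=E_i/p$ and $\|E_jE_i\|\le\eps$. The map $J(u,v)=u+v$ on $\operatorname{Im}E_i\oplus\operatorname{Im}E_j$ therefore has $\|J\|^2\le1+\eps$, so $E_i+E_j=JJ^*\le1+\eps$. Thus $F_i+F_j\ge1-\eps$, and $(F_i+F_j)^2\ge(1-\eps)(F_i+F_j)$, which is \eqref{e:angle}.

Put $\Delta=\sum_iF_i$ and $\delta=1-(d-1)\eps>0$. Summing \eqref{e:angle} over $i<j$ gives $\Delta^2\ge\delta\Delta$. As $\Delta$ is non-negative and has trivial kernel, $\Delta\ge\delta$. So the representation has no almost invariant vectors.
\end{proof}

\subsection{Proof of Theorem~\ref{t:unb}}

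We run Golod's construction \cite{Go} with a few additional relators.

\begin{Proposition}\label{p:golod}
For every $m\in\N$ there is an infinite $2$-generated group $H$ with property $(T)$ such that all $m$-generated subgroups of $[H,H]$ are finite.
\end{Proposition}

\begin{proof}
Fix $d>\max\{2m,12\}$ and a prime $p>(d-1)^2$, and put $\tau=2/d$. Let $A=\Fp\la x_1,\ldots,x_d\ra$ be the free associative algebra, and let $\sigma$ be its automorphism permuting the $x_i$ cyclically. Give a homogeneous relator of degree $n$ the weight $\tau^n$.

Start with the relators $x_i^2$ and $x_ix_jx_i$, whose total weight is at most $d\tau^2+d^2\tau^3=12/d<1$. There are countably many $m$-tuples of elements of $A$ with zero constant term. For each tuple choose an integer $n$ and form the $m^n$ products of length $n$ in its entries. Add as relators the non-zero homogeneous components of these products, and their images under the powers of $\sigma$. This adds weight at most $d(m\tau)^n/(1-\tau)$. Since $m\tau<1$, we can choose the integers $n$ so that the total weight of all relators stays below $1=d\tau-1$. By Lemma~\ref{l:GS}, the quotient algebra $R$ is infinite-dimensional.

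The elements $g_i=1+x_i$ of $R$ satisfy $g_i^p=1$. The group $G$ that they generate spans $R$, so it is infinite. Any $m$ elements of $G$ have the form $1+u_1,\ldots,1+u_m$, where the $u_t$ generate a nilpotent, hence finite, non-unital subalgebra $N$. So these elements lie in the finite group $1+N$. The non-unital subalgebra generated by $x_i$ and $x_j$ has zero cube, so $\la g_i,g_j\ra$ is finite of class at most $2$. By Lemma~\ref{l:T}, $G$ has property $(T)$.

The set of relators is $\sigma$-invariant, so we can form $H=G\rtimes\la\sigma\ra$. This group is generated by $g_1$ and $\sigma$. It has property $(T)$ because $[H:G]=d$, and $[H,H]\subseteq G$.
\end{proof}

To prove Theorem~\ref{t:unb}, take $m=k(k+1)^k$. The group $H$ of Proposition~\ref{p:golod} is non-amenable, and $\calT(H)>k$ by Lemma~\ref{l:cube}.\qed

\section{Groups with Tarski numbers $5$ and $6$}\label{s:56}

\subsection{Upper bounds from counting edges}

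Throughout this section $S=\{a,b,c\}$. For a finite subset $V$ of a group generated by $S$, let $E(V)$ be the set of edges of the Cayley graph with both endpoints in $V$, and let $e_s(V)$ be the number of $s$-edges in $E(V)$.

\begin{Lemma}\label{l:count}
Let $G=\la a,b,c\ra$. Suppose that for every non-empty finite $V\subseteq G$ there are $\lambda_a,\lambda_b,\lambda_c\in[0,1]$ with
\begin{equation}\label{e:count}
\sum_{s\in S}\lambda_s\ge2\qquad\text{and}\qquad\sum_{s\in S}\lambda_se_s(V)\le|V|.
\end{equation}
Then $\calT(G)\le6$. If one can always take $\lambda_a=1$, then $\calT(G)\le5$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:hall}, it suffices to verify \eqref{e:hall} for a suitable pair. Let $A_1,A_2\subseteq G$ be finite and not both empty. For $V=A_1\{1,a,b\}\cup A_2\{1,a,c\}$, the numbers $e_s=e_s(V)$ satisfy $e_a,e_b\ge|A_1|$ and $e_a,e_c\ge|A_2|$. Since $\lambda_a\ge(1-\lambda_b)+(1-\lambda_c)$,
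$$|V|\ge\bigl((1-\lambda_b)e_a+\lambda_be_b\bigr)+\bigl((1-\lambda_c)e_a+\lambda_ce_c\bigr)\ge|A_1|+|A_2|.$$
For the second assertion take $V=A_1\{1,a\}\cup A_2\{1,b,c\}$. Now $e_a\ge|A_1|$ and $e_b,e_c\ge|A_2|$, so $|V|\ge|A_1|+(\lambda_b+\lambda_c)|A_2|\ge|A_1|+|A_2|$.
\end{proof}

\subsection{Cost and the proof of Theorem~\ref{t:cost}}\label{s:cost}

Consider a measure-preserving, almost surely free Borel action of a countable group $G$ on a standard probability space $(X,\mu)$. A \emph{graphing} is a countable family of Borel injections $\varphi_i\colon X_i\to X$, with $X_i\subseteq X$ Borel, such that the components of the graph with edges $\{x,\varphi_i(x)\}$ are almost surely the orbits of $G$. The \emph{cost} $\calC(G)$ is the infimum of $\sum_i\mu(X_i)$ over all such actions and graphings \cite{Gab}. This definition is all that we need about cost.

\begin{TheoremThree}
Let $G=\la a,b,c\ra$ and $\calC(G)\ge2$.
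\begin{itemize}
\item[(i)] We have $\calT(G)\le6$, with equality if $G$ is torsion.
\item[(ii)] If $a$ has infinite order, then $\calT(G)\le5$, with equality if $G$ has no non-Abelian free subgroup.
\end{itemize}
\end{TheoremThree}

\begin{proof}
Fix a non-empty finite set $V\subseteq G$, and put $k=3|V|\ge|E(V)|$ and $N=k^3$. Let $X=(0,1]^{G\times S}$ with the product Lebesgue measure $\mu$. The shift $(gx)(h,s)=x(g^{-1}h,s)$ preserves $\mu$, and it is almost surely free because the coordinates of $x$ are almost surely distinct.

Given $x\in X$, assign to each edge $e$ of $\Cay(G,S)$ the weight $\lceil Nx(e)\rceil$. The weights are independent and uniform in $\{1,\ldots,N\}$. In case (ii), reset the weights of all $a$-edges to $0$. Now apply the following rule:
\begin{quote}
\emph{keep an edge unless its endpoints are joined by a path, possibly empty, of edges of strictly smaller weight.}
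\end{quote}
Let $X_s$ be the Borel set of those $x$ for which $(1,s)$ is kept, and let $\lambda_s=\mu(X_s)$. The edge $(g,s)$ is kept exactly when $g^{-1}x\in X_s$, so it is kept with probability $\lambda_s$. In case (ii) all $a$-edges are kept, and $\lambda_a=1$.

By induction on the weight, the endpoints of every edge are joined by a path of kept edges. So the kept edges connect $G$. Define $\varphi_s\colon X_s\to X$ by $\varphi_s(y)=s^{-1}y$. The map $g\mapsto g^{-1}x$ from $G$ onto the orbit of $x$ sends the endpoints of each kept $s$-edge to a pair $\{y,\varphi_s(y)\}$. Hence $\{\varphi_s\}$ is a graphing, and $\sum_s\lambda_s\ge\calC(G)\ge2$.

The probability that two edges of $E(V)$ have the same positive weight is at most $k^2/N=1/k$. Suppose that this does not happen. Every cycle has an edge of positive weight, since in case (ii) the order of $a$ is infinite. So every cycle in $E(V)$ has a unique heaviest edge, and that edge is not kept. The kept edges of $E(V)$ then form a forest, and there are at most $|V|-1$ of them. The expected number of kept edges in $E(V)$ therefore satisfies
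$$\sum_s\lambda_se_s(V)\le|V|-1+k\cdot\frac1k=|V|.$$
Lemma~\ref{l:count} gives the upper bounds, and Theorem~\ref{t:lower} gives the equalities.
\end{proof}

\subsection{Finite quotients and the proof of Theorem~\ref{t:explicit}}

We verify \eqref{e:count} in $Q$. The role of the kept edges will be played by a basis of a finite-dimensional vector space.

\begin{proof}[Proof of Theorem~\ref{t:explicit}]
Fix a non-empty finite set $V\subseteq Q$ and a finite quotient $P$ of $Q$ into which $V$ injects. Bars denote images in $P$. Let $C$ be the $\Fp$-vector space whose basis is the edge set $P\times S$ of $\Cay(P,S)$, with $P$ acting by left translation. For $w\in F$, let $[w]\in C$ be the sum of the edges of the path that starts at $1$ and spells $w$, with signs given by the direction of traversal. Then $[uv]=[u]+\bar u[v]$. Let $B\subseteq C$ be spanned by all the $P$-translates of the vectors $[r_i^{q_i}]$.

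We first bound $\dim B$. The order $t$ of $\bar r_i$ divides $q_i$, and
$$[r_i^{q_i}]=\frac{q_i}{t}\,(1+\bar r_i+\cdots+\bar r_i^{\,t-1})[r_i].$$
If $t<q_i$, then $p$ divides $q_i/t$ and this vector is zero. If $t=q_i$, then it has at most $|P|/q_i$ translates, because it is fixed by $\bar r_i$. Therefore
$$\dim B\le\sum_i|P|/q_i\le|P|,\qquad\dim C/B\ge2|P|.$$
Choose a set of edges $D\subseteq P\times S$ that forms a basis modulo $B$, and let $\lambda_s|P|$ be the number of $s$-edges in $D$. Then $\lambda_s\in[0,1]$ and $\sum_s\lambda_s\ge2$.

The Magnus map $w\mapsto([w]+B,\bar w)$ is a homomorphism from $F$ to the finite group $(C/B)\rtimes P$. It kills the relators of $G$, so it factors through $Q$. Hence $[w]\in B$ whenever $w=1$ in $Q$.

For $g\in P$, the map $(v,s)\mapsto(g\bar v,s)$ is injective on $E(V)$. The edges that it sends into $D$ form a forest. Indeed, a cycle among them, starting at $v$ and spelling $w$, would express $g\bar v[w]\in B$ as a non-empty sum of distinct elements of $D$ with coefficients $\pm1$. So at most $|V|-1$ edges of $E(V)$ are sent into $D$. Averaging over $g\in P$ gives
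\begin{equation}\label{e:slack}
\sum_s\lambda_se_s(V)\le|V|-1.
\end{equation}
By Lemma~\ref{l:count} and Remark~\ref{r:basic}(ii), $\calT(G)\le\calT(Q)\le6$. In case (i) both groups are torsion, so equality holds by Theorem~\ref{t:lower}.

In case (ii), $G$ maps onto the residually finite group $F/[F,F]=\Z^3$, and hence so does $Q$. We may therefore choose $P$ so that the order $\ell$ of $\bar a$ is at least $|V|$. The $a$-edges of $\Cay(P,S)$ form disjoint cycles of length $\ell$, and removing one edge from each leaves a forest. Every element of $B$ has zero boundary, being a combination of closed paths, whereas a non-zero vector supported on a forest has non-zero boundary. So the edges of this forest are independent modulo $B$, and we may choose $D$ to contain them. Then $(1-\lambda_a)e_a(V)\le|V|/\ell\le1$. By \eqref{e:slack}, condition \eqref{e:count} still holds when $\lambda_a$ is replaced by $1$. Thus $\calT(G)\le\calT(Q)\le5$. The derived subgroups of $G$ and $Q$ are torsion, so neither group has a non-Abelian free subgroup, and Theorem~\ref{t:lower} gives equality.
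\end{proof}

\appendix
\section{The Golod-Shafarevich inequality}\label{s:GS}

For completeness we include the standard proof of the form of this inequality \cite{GS} used in Proposition~\ref{p:golod}.

\begin{Lemma}\label{l:GS}
Let $I$ be the ideal of $A=\Fp\la x_1,\ldots,x_d\ra$ generated by a set $\calR$ of non-zero homogeneous elements of positive degree. Suppose that $\rho=\sum_{r\in\calR}\tau^{\deg r}\le d\tau-1$ for some $\tau>0$. Then $A/I$ is infinite-dimensional.
\end{Lemma}

\begin{proof}
Let $A_n$ and $I_n$ be the components of degree $n$, taken to be zero for $n<0$, and let $b_n=\dim A_n/I_n$. For $n\ge1$ we have
$$I_n=I_{n-1}A_1+\sum_{r\in\calR}A_{n-\deg r}\,r.$$
The space $A_n/I_{n-1}A_1$ has dimension $db_{n-1}$. The image of $A_{n-\deg r}\,r$ in it has dimension at most $b_{n-\deg r}$, since $I_{n-\deg r}\,r\subseteq I_{n-1}A_1$. Hence
$$b_n\ge db_{n-1}-\sum_{r\in\calR}b_{n-\deg r}.$$
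If $A/I$ were finite-dimensional, then $h=\sum_nb_n\tau^n$ would be finite. Multiplying the last inequality by $\tau^n$ and summing over $n\ge1$ would give $h-1\ge(d\tau-\rho)h\ge h$, a contradiction.
\end{proof}

\end{document}
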